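\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{Failure of Kunita's ergodic theorem for smooth diffusions.
Application to the long time error of filtering discretizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kunita's theorem of 1971, whose proof is known to have a gap, asserts that a
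mixing signal on a compact space, observed in white noise, has a uniquely
ergodic filter. We first disprove it in that setting. It fails at every noise
level for an explicit Brownian motion on the three-dimensional torus with a
trigonometric sensor, and at small noise for almost every direction of the
Brownian motion on the four-dimensional torus. We then show that the filter
cannot in general be discretized uniformly in time. We construct a mixing
diffusion and a scalar sensor, all with $C^\infty$ coefficients, such that at
every noise level the filter follows a function of the signal for all time,
while samples of the observation taken at any bounded rate eventually say nothing
about it. This rules out the Picard scheme with any step, and every other
algorithm based on such samples, adaptive ones included.
\end{abstract}

\section{Introduction}

A filter is meant to run for as long as data keep arriving, and the data are
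recorded at discrete times. Two questions are therefore basic to its use. Does
the filter forget its initial condition? Can it be computed from samples of the
observation path with an error that stays small for all time?

On a bounded time interval the second question is well understood. Picard's
discretization with step $1/n$ has an error of order $1/n$ \cite{Pic84}, and
there are schemes of higher order \cite{CO20}. Crisan, Kurtz and Ortiz-Latorre
\cite{CKO21} use a weighted particle representation to derive a stochastic
partial differential equation for the leading error coefficient. These results
do not say what happens when $n$ is fixed and $t\to\infty$. Approximation
theorems over an infinite horizon go through the first question. They rely
either on a rate of forgetting \cite{DG01} or on the uniqueness of an invariant
measure for the filter \cite{BK99,vH09b}.

For a long time this uniqueness was thought to be automatic. Kunita
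\cite[Theorem 3.3]{Kun71} stated that it holds for every mixing Feller signal on
a compact space observed in white noise. Baxendale, Chigansky and Liptser
\cite{BCL04} found a gap in the proof, an unjustified exchange of an intersection
and a supremum of $\sigma$-algebras. Van Handel \cite{vH09a} proved the
conclusion for signals that converge to equilibrium in total variation; see
\cite{TvH14} for extensions. He then showed in \cite{vH12} that mixing and
nondegenerate observations do not suffice in general. His counterexample, the
closest earlier work, is in discrete time, lives on a non-compact space of
sequences, requires small noise, and rests on a scenery reconstruction theorem.
It was read, as were the phase transitions of \cite{RvH15}, as a warning about
infinite-dimensional models. To our knowledge it has not been known whether
Kunita's statement holds for diffusions, or whether a mixing diffusion can always
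be filtered from samples uniformly in time. We show that both answers are
negative.

The idea is the following. Let $B$ be a Brownian motion, and suppose that we
observe, in noise, the phases $e^{2\pi i\theta_jB(t)}$, where $\theta_j\to0$ very
fast. The $j$-th phase is nearly constant over a long window, so it can be
estimated from that window with a small error $\eta_j$. This error does not grow
with $t$. If $\gamma=\sum_j\theta_j$, then
\[
e^{2\pi i\gamma B(t)}=\prod_j e^{2\pi i\theta_jB(t)}
\]
is known at all times up to an error of order $\sum_j\eta_j$. Now add to the
signal an unobserved angle $\xi(t)=\xi(0)+\gamma B(t)$. For suitable $\gamma$ the
enlarged signal is mixing, yet the filter never forgets what it knew about
$\xi(0)$. We make this precise in Section \ref{s:track} and draw three
consequences.

First, let $X(t)=X(0)+\omega B(t)$ on the torus $\T^3$, and observe the sines and
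cosines of the first two coordinates. For an explicit vector $\omega$ the signal
is mixing, but at every noise level the filter is unstable and has more than one
invariant measure. This is Theorem \ref{t:kunita}(a).

Second, the failure is not confined to special frequencies. On $\T^4$, with three
observed coordinates, it occurs at small noise for Lebesgue almost every
$\omega$. This is Theorem \ref{t:kunita}(b).

Third, and this is our main result, we construct in Section \ref{s:disc} a mixing
diffusion and a scalar sensor that satisfy the smoothness hypotheses of
\cite{CKO21} and have the following property. For every noise level and every
$\eta>0$ there is a smooth function $\varphi$, of modulus one on the state space,
such that for every starting point
\[
\sup_{t\ge0}\E|\pi_t(\varphi)-\varphi(X(t))|^2\le\eta
\qquad\text{and}\qquad
\liminf_{t\to\infty}\E|\pi_t(\varphi)-Z_t|^2\ge1-\eta .
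\]
Here $\pi$ is the filter and $Z_t$ is \emph{any} estimator computed from samples
taken at a bounded rate. Thus the discretization error, which is $O(1/n)$ on
every bounded interval, becomes for each $n$ essentially as large as the error of
the estimator $0$. The model can also be made to defeat any prescribed sampling
rate that grows more slowly than every power of the horizon. This is Theorem
\ref{t:main}. Proposition \ref{p:pos} complements it: such behavior is possible
only where Kunita's conclusion fails, and a rate that grows faster than the
horizon always suffices.

We use several earlier ideas. Protecting an unobserved variable by a long memory
in the observations is the strategy of \cite{vH12}. Products of observation
increments appear in the theory of observability \cite{vH09c}. Infinite products
of slow characters are familiar from the study of eigenvalues of non-singular
transformations \cite{AN87}. Smooth adding machines built from nested discs go
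back to \cite{BF76}, and we choose parameters by fast approximation as in
\cite{AK70}. The tracking of a diffusing particle from spatially extended
observations is studied in the physics literature \cite{KL24,MN26}.

The signal noise is degenerate in all our examples, as it must be by
\cite{vH09a}. In Theorem \ref{t:main} the signal lives on a proper compact subset
of $\T^6$ and mixes very slowly. We do not know the optimal growth of the
sampling rate, nor whether large noise restores stability in Theorem
\ref{t:kunita}(b).

\section{Tracking a coordinate that is never observed}\label{s:track}

\subsection{The model}

We write $\T=\R/\Z$ and $e(u)=\exp(2\pi iu)$. The signal $X$ solves an It\^o
equation with smooth coefficients on a torus, driven by a $d_B$-dimensional
Brownian motion $B$, and it is started in a compact invariant set $K$. Lifted to
Euclidean space, the coefficients are periodic and so belong to $C_b^\infty$. The
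observation is
\begin{equation}\label{obs}
Y(t)=\int_0^th(X(s))\,ds+\eps W(t),
\end{equation}
where $h$ is smooth, $\eps>0$, and $W$ is a standard Brownian motion independent
of $X(0)$ and $B$. If $X(0)$ has law $\lambda$, we write $P^\lambda$ and
$\E^\lambda$ for probability and expectation, and
$\pi_t^\lambda(\varphi)=\E^\lambda[\varphi(X(t))|\F^Y_t]$. A superscript $x$
stands for $\lambda=\delta_x$.

The signal is \emph{mixing} if there is a probability measure $\mu$ on $K$ such
that
\begin{equation}\label{mix}
\lim_{t\to\infty}\sup_{x\in K}|\E^x[f(X(t))]-\mu(f)|=0,\qquad f\in C(K).
\end{equation}
This implies the hypothesis of Kunita's theorem, in which the supremum is
replaced by an integral with respect to $\mu$. We use one fact from
\cite{Kun71} that is not affected by the gap (see also \cite{BBK00}): under
$P^\lambda$, the filter $\pi^\lambda$ is a Feller Markov process, started at
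$\lambda$, in the compact space of probability measures on $K$. By (\ref{mix}),
all its invariant measures have barycenter $\mu$. Kunita's theorem asserts that
there is only one.

All our examples have the following structure.
\begin{itemize}
\item[(H1)] $K=K_0\times\T$ is a compact abelian group with points $x=(x_0,\xi)$,
the sensor $h$ does not depend on $\xi$, and $X(t)=X(0)+\iota(t,B(t))$ for a
continuous homomorphism $\iota:\R\times\R^{d_B}\to K$.
\end{itemize}
For each character $\chi$ of $K$ there are then $\nu_\chi\in\R$ and
$\theta_\chi\in\R^{d_B}$ such that
\begin{equation}\label{char}
\chi(X(t))=\chi(X(0))\,e(\nu_\chi t+\theta_\chi\cdot B(t)).
\end{equation}
\begin{itemize}
\item[(H2)] $\theta_\chi\ne0$ for every nontrivial character $\chi$.
\end{itemize}
Since $|\E^x[\chi(X(t))]|=\exp(-2\pi^2|\theta_\chi|^2t)$ and the characters span
a dense subspace of $C(K)$, (H1) and (H2) imply (\ref{mix}), with $\mu$ the Haar
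measure. We assume both in the rest of this section.

\subsection{The product estimator}

If $V$ is a Borel functional of the observation on $[0,S]$, we write $V^{(s)}$
for its value on the path $Y(s+\cdot)-Y(s)$. A character $\chi$ is
\emph{readable in time $S$ with error $\eta$} if there is such a functional with
\[
\sup_{x\in K}\E^x|V-\chi(x)|\le\eta,\qquad\text{and if}\qquad
|\theta_\chi|\sqrt S\le\eta .
\]
Projecting $V$ onto the closed unit disc does not increase the error, so we may
take $|V|\le1$.

\begin{proposition}\label{p:prod}
For $j\ge J$, let $\chi_j$ be readable in time $S_j$ with error $\eta_j$, where
$S_j\to\infty$ and $\eta:=9\sum_{j\ge J}\eta_j<\infty$. Let $\varphi$ be a
character with $\theta_\varphi=\sum_{j\ge J}\theta_{\chi_j}$. Then for each
$t\ge0$ there is a functional $\Theta_t$ of the observation on $[0,t]$ such that
$|\Theta_t|\le1$ and
\begin{equation}\label{track}
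\sup_{x\in K}\E^x|\varphi(X(t))-\varphi(x)\Theta_t|\le\eta .
\end{equation}
\end{proposition}

\begin{proof}
Let $V_j$ read $\chi_j$. If $t<S_j$, put $\Theta^j_t=1$. If $t\ge S_j$, put
$s=t-S_j$ and
\[
\Theta_t^j=e(-\nu_{\chi_j}s)\,V_j^{(s)}\,\overline{V_j}.
\]
By the Markov property, $\E^x|V_j^{(s)}-\chi_j(X(s))|\le\eta_j$. So, by
(\ref{char}), $\Theta^j_t$ is within $2\eta_j$ of $e(\theta_{\chi_j}\cdot B(s))$
in $L^1(P^x)$. In both cases,
\[
\E^x|\Theta_t^j-e(\theta_{\chi_j}\cdot B(t))|
\le2\eta_j+2\pi|\theta_{\chi_j}|\sqrt{S_j}\le9\eta_j .
\]
Take $\Theta_t=e(\nu_\varphi t)\prod_{j\ge J}\Theta^j_t$, in which only finitely
many factors differ from $1$. The result follows from the inequality
$|\prod z_j-\prod z'_j|\le\sum|z_j-z'_j|$ for numbers in the unit disc.
\end{proof}

\begin{corollary}\label{c:fail}
Suppose that (\ref{track}) holds with $\eta<1/4$ for a character of the form
$\varphi(x)=e(\xi)\chi(x_0)$, and let
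$d\lambda=(1+\frac12\re\varphi)\,d\mu$. Then, for all $x\in K$ and $t\ge0$:
\begin{itemize}
\item[(a)] $\E^x|\pi_t^x(\varphi)-\varphi(X(t))|^2\le2\eta$.
\item[(b)] The filter is unstable: $\pi_t^\mu(\varphi)=0$ almost surely, whereas
$\E^\lambda|\pi_t^\lambda(\varphi)|\ge\frac14-\eta$.
\item[(c)] The filter has at least two invariant measures.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) holds because the filter minimizes the mean square error and the
integrand in (\ref{track}) is at most $2$. Under $P^\mu$, the last coordinate of
$X(t)$ is uniform and independent of its $K_0$ coordinate and of $Y$. Hence
$\pi^\mu_t(\varphi)=0$. For any initial law $\lambda'$, (\ref{track}) gives
\[
\E^{\lambda'}|\pi_t^{\lambda'}(\varphi)|
\ge|\E^{\lambda'}[\varphi(X(t))\overline{\Theta_t}]|\ge|\lambda'(\varphi)|-\eta .
\]
Since $\lambda(\varphi)=1/4$, this proves (b). By the Feller property, every
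limit point of the time averages of the laws of $\pi^\mu_t$, or of
$\pi^\lambda_t$, is invariant. The continuous function $m\mapsto|m(\varphi)|$ has
mean $0$ under the former and mean at least $\frac14-\eta$ under the latter.
\end{proof}

\section{Counterexamples to Kunita's theorem}\label{s:kunita}

\subsection{The model}

Let $B$ be one-dimensional and $\omega\in\R^{d+1}$. On $K=\T^{d+1}$, take
\begin{equation}\label{torus}
X(t)=X(0)+\omega B(t),\qquad h(x)=(e(x_1),\ldots,e(x_d))\in\mathbb C^d=\R^{2d}.
\end{equation}
Then (H1) holds with $\xi=x_{d+1}$, and (H2) says that the coordinates of
$\omega$ are rationally independent. Define
\[
q_1=2,\qquad q_{j+1}=2^{q_j^2},\qquad \alpha=\sum_{j\ge1}\frac1{q_j},\qquad
\gamma=\sum_{j\ge1}\{q_j\alpha\},
\]
where $\{\cdot\}$ is the fractional part.

\begin{theorem}\label{t:kunita}
In each of the following cases the signal (\ref{torus}) is mixing, but the filter
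has more than one invariant measure and is unstable for a smooth, strictly
positive initial density.
\begin{itemize}
\item[(a)] $d=2$, $\omega=(1,\alpha,\gamma)$, and $\eps>0$ is arbitrary.
\item[(b)] $d=3$, $\omega$ lies outside a Lebesgue null subset of $\R^4$, and
$0<\eps<\eps_0(\omega)$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{t:kunita}(a)}

Put $p_j=q_j\sum_{i\le j}1/q_i$, an integer in $[1,q_j]$, and
$\beta_j=\{q_j\alpha\}=q_j\alpha-p_j$. Then $0<\beta_j\le2q_j/q_{j+1}$, and
$\gamma=\sum_i\sigma_i/q_i$ with $\sigma_i=\sum_{j<i}q_j$.

Suppose that $k_1+k_2\alpha+k_3\gamma=0$ for integers $k_1,k_2,k_3$. Then the
numbers $q_j\sum_{i>j}(k_2+k_3\sigma_i)/q_i$ are integers and tend to zero, so
they vanish for large $j$. Hence $k_2+k_3\sigma_i=0$ for all large $i$, and
$k_1=k_2=k_3=0$. This proves (H2).

The character $\chi_j(x)=e(q_jx_2-p_jx_1)$ has $\theta_{\chi_j}=\beta_j$. To read
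it, write $q=q_j$ and set
\[
m=p_j+q\le2q,\qquad\delta=q^{-5},\qquad N=2^{q^2},\qquad S_j=Nm\delta\le N .
\]
Note that $S_j\to\infty$ and $\beta_j\sqrt{S_j}\le2qN^{-1/2}$. Let
$\Delta_lY=Y(l\delta)-Y((l-1)\delta)$, and define
\[
U=\prod_{l=1}^{q}\frac{\Delta_lY_2}{\delta}
\prod_{l=q+1}^{m}\frac{\overline{\Delta_lY_1}}{\delta},
\qquad V_j=\frac1N\sum_{r=0}^{N-1}U^{(rm\delta)} .
\]
Given $X$, all the increments that occur here are independent. The conditional
variance of $V_j$ is therefore at most $N^{-1}(1+2\eps^2q^5)^{2q}$. Also
$\E^x[U^{(s)}|X]$ is a product of $m$ time averages of $e(X_2)$ or $e(-X_1)$.
Each of them is within $2\pi\sup_{u\le m\delta}|B(s+u)-B(s)|$ of the
corresponding factor of $\chi_j(X(s))$. By Doob's inequality,
\[
\E^x\big|\E^x[U^{(s)}|X]-\chi_j(X(s))\big|\le4\pi m\sqrt{m\delta}\le36/q .
\]
Finally, $\E^x|\chi_j(X(s))-\chi_j(x)|\le2\pi\beta_j\sqrt{S_j}$ for $s\le S_j$.
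Altogether,
\[
\E^x|V_j-\chi_j(x)|\le\frac{36}q+\big((1+2\eps^2q^5)^q+4\pi q\big)2^{-q^2/2}.
\]
So, for fixed $\eps$ and all large $j$, $\chi_j$ is readable in time $S_j$ with
error $37/q_j$. The character $\varphi(x)=e(x_3)\prod_{j<J}\overline{\chi_j(x)}$
has $\theta_\varphi=\sum_{j\ge J}\beta_j$. For large $J$, Proposition
\ref{p:prod} and Corollary \ref{c:fail} apply. \hfill$\Box$

\subsection{Proof of Theorem \ref{t:kunita}(b)}

Here no single character is slow enough to be read directly. We read the slow
characters recursively, each from faster ones.

Write $\omega=(\omega',\omega_4)$ and fix $\kappa=1/500$. For almost every
$\omega$, (H2) holds and, by the Borel--Cantelli lemma,
\begin{equation}\label{dioph}
|k\cdot\omega'|\ge c|k|^{-2-\kappa},\qquad k\in\Z^3\setminus\{0\}.
\end{equation}
In this subsection the positive constants $c$ and $C$ depend only on $\omega'$.
For $k\in\Z^3$, let $\chi_k(x)=e(k_1x_1+k_2x_2+k_3x_3)$.

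For $a\in\T^3$, put $aY=(e(a_l)Y_l)_{l\le3}$. Call a functional $V$
\emph{$k$-equivariant} if $V(aY)=e(k\cdot a)V(Y)$ for all $a$. Since $W$ is
rotation invariant, the law of $V\overline{\chi_k(x)}$ under $P^x$ then does not
depend on $x$. Let $\mathcal E(k,S)$ be the infimum of $\|V-1\|_{L^2(P^0)}$ over
the $k$-equivariant functionals of the observation on $[0,S]$ with $|V|\le1$.
This is nonincreasing in $S$. Taking conjugates and products, we get
\begin{equation}\label{subadd}
\mathcal E(-k,S)=\mathcal E(k,S),\qquad
\mathcal E(k+k',S)\le\mathcal E(k,S)+\mathcal E(k',S).
\end{equation}
For fixed $k$ and $S$, $\mathcal E(k,S)\to0$ as $\eps\to0$. Indeed,
$Y_l(\eps)/\eps\to1$ in $P^0$-probability, so we can use
$V=\prod_l(Y_l(\eps)/|Y_l(\eps)|)^{k_l}$.

\begin{lemma}\label{l:avg}
If $\mathcal E(k,S)<1/2$, then for every integer $N\ge1$,
\[
\mathcal E(k,NS)\le2N^{-1/2}\mathcal E(k,S)+4\pi|k\cdot\omega'|\sqrt{NS}.
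\]
\end{lemma}

\begin{proof}
Take an admissible $V$ with $\|V-1\|_2=\eta\le1/2$. By equivariance and the
Markov property, the variables $U_r=V^{(rS)}\overline{\chi_k(X(rS))}$ are
independent under $P^0$ and have the law of $V$. Their mean $u$ has
$|u|\ge1/2$, and their variance is at most $\eta^2$. The functional
$V'=(Nu)^{-1}\sum_{r<N}V^{(rS)}$ is $k$-equivariant, and
\[
V'-1=\frac1{Nu}\sum_{r<N}\big[(U_r-u)+U_r(\chi_k(X(rS))-1)\big].
\]
Thus $\|V'-1\|_2\le2\eta N^{-1/2}+4\pi|k\cdot\omega'|\sqrt{NS}$. Projection onto
the unit disc preserves equivariance and this bound.
\end{proof}

For $L\ge1$, consider the norm $\|k\|_L=\max(L|k\cdot\omega'|,L^{-1/2}|k|)$ on
$\R^3$. The volume of its unit ball lies in $[c,C]$, and (\ref{dioph}) gives
$\|k\|_L\ge cL^{-\kappa/2}$ for nonzero $k\in\Z^3$. We use two classical facts
\cite[Chapters V and VIII]{Cas59}. The product of the three successive minima of
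$\Z^3$ is at most $8$ divided by the volume of the unit ball, and $\Z^3$ has a
basis whose vectors have norm at most $3/2$ times the last minimum. Hence there
is a basis $\mathcal B(L)$ of $\Z^3$ with
\begin{equation}\label{basis}
\|b\|_L\le CL^\kappa,\qquad b\in\mathcal B(L).
\end{equation}
The determinant of three vectors in the unit ball is at most $C$. By Cramer's
rule, the coordinates of any $k$ in this basis are therefore at most
$CL^{2\kappa}\|k\|_L$ in modulus.

Let $L_0$ be large, $L_{j+1}=L_j^{9/8}$ and $S_j=L_j^{8/5}$. We claim that, for
$\eps$ small enough,
\begin{equation}\label{induct}
\mathcal E(b,S_j)\le L_j^{-1/6},\qquad b\in\mathcal B(L_j),\quad j\ge0 .
\end{equation}
The case $j=0$ determines $\eps_0$. Assume (\ref{induct}) for $j$, and let
$b\in\mathcal B(L_{j+1})$. Since $\|b\|_{L_j}\le L_j^{1/16}\|b\|_{L_{j+1}}$, the
coordinates of $b$ in $\mathcal B(L_j)$ are at most $CL_j^{1/16+4\kappa}$. By
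(\ref{subadd}),
\[
\mathcal E(b,S_j)\le CL_j^{1/16+4\kappa-1/6}\le CL_j^{-0.096}<1/2 .
\]
Lemma \ref{l:avg} with $N=\lfloor L_j^{1/5}\rfloor$ and (\ref{basis}) now give
\[
\mathcal E(b,S_{j+1})\le CL_j^{-0.196}+CL_{j+1}^{\kappa-1/5}\le L_{j+1}^{-1/6},
\]
because $L_{j+1}^{-1/6}=L_j^{-0.1875}$ and $L_0$ is large. This proves the claim.

Choose $b_j\in\pm\mathcal B(L_j)$ with $\beta_j=b_j\cdot\omega'>0$. By
(\ref{dioph}) and (\ref{basis}),
$cL_j^{-1-3\kappa}\le\beta_j\le CL_j^{-1+\kappa}$. The greedy algorithm gives
integers $n_j$ such that $\omega_4=\sum_{j\ge0}n_j\beta_j$ and
\[
0\le n_j\le\beta_{j-1}/\beta_j\le CL_j^{1/8},\qquad j\ge1 .
\]
For $j\ge1$ we get $\mathcal E(n_jb_j,S_j)\le CL_j^{-1/24}$ and
$n_j\beta_j\sqrt{S_j}\le CL_j^{-1/24}$. So $\chi_{n_jb_j}$ is readable in time
$S_j$ with error $CL_j^{-1/24}$. The sum of these errors tends to zero as
$L_0\to\infty$. Proposition \ref{p:prod} and Corollary \ref{c:fail} then apply to
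$\varphi(x)=e(x_4)\overline{\chi_{n_0b_0}(x)}$. \hfill$\Box$

\section{The long time error of discretizations}\label{s:disc}

We first say what data a discretization may use. A \emph{sampling rule of rate
$n$ and degree $m$} produces times $0=\tau_0<\tau_1<\cdots$ and records, on each
interval $I=[\tau_{k-1},\tau_k]$, the vector
\[
M(I)=\Big(\int_Iu^l\,dY(u)\Big)_{0\le l\le m}.
\]
Each $\tau_k$ is a Borel function of the vectors recorded up to time
$\tau_{k-1}$. Whatever the data, each interval $[u,u+1)$ contains at most $n$ of
these times. Let $\G_t$ be generated by the intervals
$I=[\tau_{k-1},\tau_k]\cap[0,t]$ and their vectors $M(I)$. For $\tau_k=k/n$ and
$m=0$ we write $\G_t^n$.

The Picard approximation $\pi^{\lambda,n}$ studied in \cite{CKO21} is the filter
of the model in which $h(X(s))$ is replaced by $h(X(\lfloor ns\rfloor/n))$ in
(\ref{obs}), evaluated on the actual observation. It is adapted to $\G^n_t$. We
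begin with two positive statements, which do not require (H1) or (H2).

\begin{proposition}\label{p:pos}
Let $\lambda$ be any initial law.
\begin{itemize}
\item[(a)] $\E^\lambda\|\pi_t^\lambda-\pi_t^{\lambda,n}\|_{\rm TV}\le
C\eps^{-1}\sqrt{t/n}$, with $C$ independent of $t$ and $n$.
\item[(b)] If the signal is mixing and the filter has only one invariant measure,
then for every $\varphi\in C(K)$,
\[
\lim_{n\to\infty}\sup_{t\ge0}
\E^\lambda\big|\pi_t^\lambda(\varphi)-\E^\lambda[\varphi(X(t))|\G^n_t]\big|^2=0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is a standard entropy bound. The relative entropy between the laws of
$(X,Y)$ on $[0,t]$ in the two models is
\[
\frac1{2\eps^2}\E^\lambda\int_0^t|h(X(s))-h(X(\lfloor ns\rfloor/n))|^2ds
\le\frac{Ct}{\eps^2n}.
\]
By the chain rule, this bounds the mean relative entropy between the two filters,
and Pinsker's inequality applies.

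For (b), let $v_t(\lambda)=\E^\lambda|\varphi(X(t))-\pi^\lambda_t(\varphi)|^2$.
This is the mean of a continuous function of $\pi_t^\lambda$. By uniqueness of
the invariant measure, its time averages have a limit that does not depend on
$\lambda$. Given $\eta>0$, there is therefore $T$ with
$v_T(\mu)<\int v_T(\delta_x)\mu(dx)+\eta$. Choose a bounded Lipschitz function
$V$ of finitely many values of $Y$ on $[0,T]$ such that
$\E^\mu|\varphi(X(T))-V|^2<v_T(\mu)+\eta$. Both $\E^x|\varphi(X(T))-V|^2$ and
$v_T(\delta_x)$ are continuous in $x$, and
$v_t(\lambda)\ge\E^\lambda[v_T(\delta_{X(t-T)})]$. So (\ref{mix}) gives $t_0$
such that
\[
\E^\lambda|\varphi(X(t))-V^{(t-T)}|^2\le v_t(\lambda)+3\eta,\qquad t\ge t_0,
\]
that is, $\E^\lambda|\pi^\lambda_t(\varphi)-V^{(t-T)}|^2\le3\eta$. Rounding the
times used by $V^{(t-T)}$ down to the grid changes it by $O(n^{-1/2})$ in $L^2$,
uniformly in $t$, and makes it $\G_t^n$-measurable. This handles $t\ge t_0$, and
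(a) handles $t\le t_0$.
\end{proof}

Our goal is to show that the conclusion of (b) can fail completely for a mixing
signal. We transmit the $j$-th slow phase on a carrier of frequency
$\nu_j\to\infty$. The continuous observation can be demodulated, but sampling at
a bounded rate suppresses all but finitely many carriers. We must also ensure
that the surviving terms reveal little about the lost phases. For this we store
the phases in an adding machine, so that the first terms of the sensor are
exactly periodic functions of the Brownian motion.

\subsection{The model}\label{s:model}

Let $D_0$ be the closed unit disc. A \emph{tower} $(F,D,L)$ consists of a smooth
diffeomorphism $F$ of $\R^2$ that is the identity outside $D_0$, a closed disc
$D\subset D_0$ and an integer $L\ge1$. We require that the sets $D^i=F^i(D)$,
$0\le i<L$, be disjoint and that $F^L$ be the identity on $D$. The following
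lemma is proved in the Appendix. The essential point is that $f$ does not depend
on $N$.

\begin{lemma}\label{l:tower}
Given a tower $(F,D,L)$ and $j\ge1$, there are an integer $N_0$ and a smooth
function $f:\R^2\to\mathbb C$ supported in $D_0$ with the following property. For
each integer $N\ge N_0$ there is a tower $(\hat F,\hat D,\hat L)$ with
$\hat L=2^jNL$ such that:
\begin{itemize}
\item[(i)] $\hat F=G\circ F$ for a diffeomorphism $G$ supported in the interior
of $D$, and $\|\hat F-F\|_{C^j}\le2^{-j-1}$;
\item[(ii)] $\hat D^i\subset D^{i\bmod L}$ and
$\operatorname{diam}\hat D^i\le2^{-j}$;
\item[(iii)] $f=e(2^{-j}\lfloor2^ji/\hat L\rfloor)$ on $\hat D^i$, for
$0\le i<\hat L$.
\end{itemize}
\end{lemma}

Fix a smooth $\rho\ge0$ supported in $(-1,1)$ with $\sum_{k\in\Z}\rho(s-k)=1$.
Fix also a positive integer valued function $n_*$ with
$\log n_*(T)/\log T\to0$ as $T\to\infty$.

\medskip\noindent{\bf The parameters.}
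Start from the tower $(F_0,D_0,L_0)=(\mathrm{id},D_0,1)$ and
$\nu_0=a_0=T_0=1$. At step $j\ge1$, apply Lemma \ref{l:tower} to
$(F_{j-1},D_{j-1},L_{j-1})$ to obtain $N_0$ and $f_j$. With $\Gamma_i$ as defined
at the end of step $i$, choose integers
\begin{equation}\label{Aj}
A_j\ge4^j\Big(1+\sum_{i<j}\Gamma_i\Big)^2,\qquad A_j'\ge2^j\sqrt{A_j},\qquad
A_j''\ge j(A_j')^2\exp(4L_{j-1}^2+j^2),
\end{equation}
where $A'_j$ is a multiple of $2^{j+1}L_{j-1}$. For a multiple $\nu_j$ of
$\nu_{j-1}$, set
\begin{gather*}
a_j=\nu_j^{-j},\qquad S_j=A_ja_j^{-2},\qquad L_j=A_j'a_j^{-1},\qquad
T_j=A''_ja_j^{-2},\\
p_j=\nu_j\sum_{i=1}^j\frac1{\nu_i},\qquad \psi_j(c)=e(\nu_jc_1-p_jc_2),\quad c\in\T^2 .
\end{gather*}
Take $\nu_j$ so large that $N=L_j/(2^jL_{j-1})\ge N_0$ and
\begin{gather}
\nu_j\ge2^j\nu_{j-1}L_{j-1},\qquad a_j\le2^{-j}a_{j-1},\qquad
a_j^2T_{j-1}\le2^{-j},\label{par1}\\
\|a_jf_j\otimes\psi_j\|_{C^{j-1}}\le2^{-j},\qquad
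A_j''\,(j+n_*(T_j))\le2^{-j}\nu_j .\label{par2}
\end{gather}
This is possible because $f_j$, $A_j$, $A_j'$ and $A_j''$ were chosen before
$\nu_j$. Indeed, $p_j\le\nu_j$, so the norm in (\ref{par2}) is $O(1/\nu_j)$, and
$n_*(A_j''\nu_j^{2j})=o(\nu_j)$.

Let $(F_j,D_j,L_j)$ be the tower given by the lemma for this $N$, and put
\[
g_j(s)=\sum_{k\in\Z}\rho(s-k)\,e(2^{-j}\lfloor2^jk/L_j\rfloor).
\]
The function $g_j$ is smooth and $L_j$-periodic, and
\begin{equation}\label{gj}
|g_j|\le1,\qquad|g_j'|\le2\|\rho'\|_\infty,\qquad
|g_j(s)-e(s/L_j)|\le4\pi2^{-j}.
\end{equation}
Let $\Gamma_j<\infty$ be the sum of the moduli of its Fourier coefficients. This
ends step $j$.

\medskip\noindent{\bf The state space.}
The maps $F_j$ converge in $C^\infty$ to a map $F$ with
$\|F-\mathrm{id}\|_{C^1}\le1/2$. So $F$ is a diffeomorphism, isotopic to the
identity through diffeomorphisms supported in $D_0$. We regard it as a map of the
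torus $\R^2/3\Z^2$. By Lemma \ref{l:tower}(i), $F$ maps $D_j^i$ into
$D_j^{i+1}$, with indices modulo $L_j$. By (ii), the labels $i$ identify the
Cantor set $\mathcal C=\bigcap_j\bigcup_iD^i_j$ with $\varprojlim\Z/L_j\Z$, and
$F$ acts on it by adding $1$.

Let $\mathcal M$ be the quotient of $\R\times(\R^2/3\Z^2)$ by
$(s+1,v)\sim(s,Fv)$. It is diffeomorphic to $\T^3$ and carries the smooth flow
$\Phi_u[s,v]=[s+u,v]$. The set $\Sigma=\{[s,v]:v\in\mathcal C\}$ is compact and
invariant. Define $s_j:\Sigma\to\R/L_j\Z$ by $s_j[s,v]=s+i$ for $v\in D^i_j$.
These maps identify $\Sigma$ with the group $\varprojlim\R/L_j\Z$, on which
$\Phi_u$ acts by adding $u$. Its characters are the integer powers of the
functions $\zeta_j=e(s_j/L_j)$. The formula for $s_j$ also makes sense near
$\Sigma$, so $\zeta_j$ extends to a smooth function on $\mathcal M$.

\medskip\noindent{\bf The signal.}
Put
\[
\alpha=\sum_{j\ge1}\frac1{\nu_j},\qquad\beta_j=\nu_j\alpha-p_j,\qquad
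\theta_j=(1/L_j,\beta_j),\qquad\gamma=\sum_{j\ge1}\theta_j\in\R^2 .
\]
By (\ref{par1}), $0<\beta_j\le1/L_j$. Let $B=(B_1,B_2)$. The signal started at
$(z,c_1,c_2,\xi)$ is
\[
X(t)=\big(\Phi_{B_1(t)}z,\;c_1+t+\alpha B_2(t),\;c_2+B_2(t),\;
\xi+\gamma\cdot B(t)\big).
\]
It solves an It\^o equation with smooth coefficients on
$\mathcal M\times\T^3\cong\T^6$, and it leaves the group $K=\Sigma\times\T^3$
invariant.

A character $\chi=\zeta_j^r\,e(k_1c_1+k_2c_2+l\xi)$ of $K$ has
\[
\theta_\chi=(r/L_j+l\gamma_1,\;k_1\alpha+k_2+l\gamma_2).
\]
The numbers $\alpha$ and $\gamma_1$ are irrational, because the fractional parts
of $\nu_j\alpha$ and $L_j\gamma_1$ are positive and tend to zero. Hence
$\theta_\chi=0$ forces $l=r=0$ and then $k_1=k_2=0$. This proves (H2), so the
signal is mixing on $K$.

\medskip\noindent{\bf The sensor.}
By (\ref{par2}), $H(v,c)=\sum_ja_jf_j(v)\psi_j(c)$ is smooth. Therefore
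\[
h([s,v],c,\xi)=\re\sum_{k\in\Z}\rho(s-k)H(F^kv,c)
\]
is a well defined smooth function on $\mathcal M\times\T^3$, and (H1) holds. By
Lemma \ref{l:tower}(iii), on $K$ we have
\[
h=\sum_{j\ge1}h_j,\qquad h_j(z,c,\xi)=a_j\re\big[g_j(s_j(z))\psi_j(c)\big].
\]

\subsection{The main result}

The characters $\chi_j=\zeta_j\psi_j$ have $\nu_{\chi_j}=\nu_j$ and
$\theta_{\chi_j}=\theta_j$. Our test functions are
\[
\varphi_J=e(\xi)\prod_{j<J}\overline{\chi_j},\qquad\text{for which}\qquad
\theta_{\varphi_J}=\sum_{j\ge J}\theta_j .
\]
We need two estimates, proved in Sections \ref{s:read} and \ref{s:forget}.

\begin{proposition}\label{p:read}
The character $\chi_j$ is readable in time $S_j$ with error $C(1+\eps)2^{-j}$,
where $C$ is an absolute constant.
\end{proposition}

\begin{proposition}\label{p:forget}
Let $j\ge\max(J,1/\eps)$ and $t\ge T_j$. For every initial law $\lambda$ on $K$
and every sampling rule of degree $m$ and rate $n\le j+n_*(T_j)$,
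\[
\E^\lambda\big|\E^\lambda[\varphi_J(X(t))|\G_t]\big|\le\exp(-j)+C_m\eps^{-1}2^{-j/2},
\]
where $C_m$ depends only on $m$ and $\rho$.
\end{proposition}

\begin{theorem}\label{t:main}
The model of Section \ref{s:model} has $C^\infty$ coefficients on $\T^6$ and a
scalar observation, and its signal is mixing on $K$. For every $\eps>0$ and
$\eta>0$ there is $\varphi\in C^\infty(\T^6)$, with $|\varphi|=1$ on $K$, such
that the following hold for every $x\in K$.
\begin{itemize}
\item[(a)] $\sup_{t\ge0}\E^x|\pi^x_t(\varphi)-\varphi(X(t))|^2\le\eta$.
\item[(b)] For every sampling rule, of any rate and degree, and all
$\G_t$-measurable random variables $Z_t$,
\[
\liminf_{t\to\infty}\E^x|\pi^x_t(\varphi)-Z_t|^2\ge1-\eta .
\]
In particular, this holds for the Picard approximation
$Z_t=\pi^{x,n}_t(\varphi)$, for every $n$.
\item[(c)] The same lower bound holds along the horizons $t=T_j$ if, for the
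horizon $T_j$, one may use any rule of a fixed degree and of rate $n_*(T_j)$.
\end{itemize}
For the initial law $d\lambda=(1+\frac12\re\varphi)\,d\mu$, parts (b) and (c)
hold with $\frac1{16}-\eta$ in place of $1-\eta$.
\end{theorem}

\begin{proof}
We may assume $\eta<1/2$. By Propositions \ref{p:read} and \ref{p:prod},
$\varphi=\varphi_J$ satisfies (\ref{track}) with $\eta/2$ in place of $\eta$ when
$J$ is large. Corollary \ref{c:fail} gives (a), and with it
\[
\E^x|\pi^x_t(\varphi)|^2\ge1-\eta,\qquad
\E^\lambda|\pi_t^\lambda(\varphi)|^2\ge(\tfrac14-\tfrac\eta2)^2\ge\tfrac1{16}-\eta .
\]
Since $\G_t\subset\F_t^Y$, for either initial law we have
\[
\E|\pi_t(\varphi)-Z_t|^2\ge\E|\pi_t(\varphi)|^2-\E\big|\E[\varphi(X(t))|\G_t]\big|^2 .
\]
By Proposition \ref{p:forget}, the last term tends to zero, both as $t\to\infty$
for a fixed rule and along $t=T_j$ in the situation of (c).
\end{proof}

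Enlarging $\G_t$ by independent random variables does not change the last
conditional expectation. The theorem therefore also covers particle
approximations built on the samples, with any number of particles.

\subsection{Proof of Proposition \ref{p:read}}\label{s:read}

By (\ref{Aj}), $|\theta_j|\sqrt{S_j}\le2\sqrt{A_j}/A_j'\le2\cdot2^{-j}$. We use
the demodulator
\[
V_j=\frac2{a_jS_j}\int_0^{S_j}e(-\nu_ju)\,dY(u),
\]
and estimate the contributions to it in $L^1(P^x)$. Recall that
$a_j\sqrt{S_j}=\sqrt{A_j}$.
\begin{itemize}
\item The observation noise contributes at most
$2\eps/\sqrt{A_j}\le2\eps2^{-j}$.
\item The terms $h_i$ with $i>j$ contribute at most
$2\sum_{i>j}a_i/a_j\le2\cdot2^{-j}$, by (\ref{par1}).
\item For $i<j$, expand $g_i$ in its Fourier series. Then
$e(-\nu_ju)h_i(X(u))$ is a linear combination of processes
$e((\pm\nu_i-\nu_j)u+\theta\cdot B(u))$, with deterministic coefficients whose
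moduli sum to at most $\Gamma_i$. Since $|\pm\nu_i-\nu_j|\ge1$, Lemma
\ref{l:osc} shows that these terms contribute at most
$4\sum_{i<j}\Gamma_i/\sqrt{A_j}\le4\cdot2^{-j}$.
\item By (\ref{gj}) and (\ref{char}), for $u\le S_j$,
\[
\E^x\big|a_j^{-1}h_j(X(u))-\re[\chi_j(x)e(\nu_ju)]\big|
\le4\pi2^{-j}+2\pi|\theta_j|\sqrt{S_j}\le8\pi2^{-j}.
\]
As $\nu_j$ and $S_j$ are positive integers,
\[
\frac2{S_j}\int_0^{S_j}e(-\nu_ju)\re[\chi_j(x)e(\nu_ju)]\,du=\chi_j(x).
\]
So the contribution of $h_j$ is within $16\pi2^{-j}$ of $\chi_j(x)$.
\end{itemize}
Adding these bounds proves the proposition. \hfill$\Box$

\subsection{Proof of Proposition \ref{p:forget}}\label{s:forget}

We omit $\lambda$ from the notation. Put $s=t-T_j$, $h_{<j}=\sum_{i<j}h_i$ and
$h_{\ge j}=h-h_{<j}$. Let $\tilde Y$ be defined by (\ref{obs}), with $h$ replaced
by $h_{<j}$ during the time interval $(s,t]$.

\medskip\noindent{\bf Step 1: the samples do not distinguish $Y$ from $\tilde Y$.}
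The sampling times cut $[s,t]$ into at most $nT_j+1$ intervals $I$. Let
$\mathsf D$ consist of the path of $Y$ on $[0,s]$, followed by the vectors $M(I)$
of these intervals in their natural order. Then $\G_t\subset\sigma(\mathsf D)$.
Define $\tilde{\mathsf D}$ by applying the same rule to $\tilde Y$.

Each interval $I$ is determined by the earlier entries of $\mathsf D$. Let
$(\phi_{I,l})_{l\le m}$ be the orthonormal Legendre polynomials on $I$, and let
$\Pi_I$ be the orthogonal projection of $L^2(I)$ onto their span. Recording
$M(I)$ is equivalent to recording $(\int_I\phi_{I,l}\,dY)_{l\le m}$. By the
strong Markov property of $W$, given $X$ and the earlier entries, this vector is
Gaussian with mean $(\int_I\phi_{I,l}\,h(X(u))\,du)_{l\le m}$ and covariance
$\eps^2$ times the identity. The same holds for $\tilde Y$ with $h_{<j}$ in place
of $h$. By the chain rule, the relative entropy of the law of $(X,\mathsf D)$
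with respect to that of $(X,\tilde{\mathsf D})$ is
\begin{equation}\label{KL}
\mathcal H=\frac1{2\eps^2}\,\E\sum_I\|\Pi_Ih_{\ge j}(X(\cdot))\|_{L^2(I)}^2 .
\end{equation}

Write $h_j(X(u))=a_j\re[e(\nu_ju)Q(u)]$, where $Q(u)$ is the product of
$e(-\nu_ju)$ and the value of $g_j(s_j)\psi_j$ at $X(u)$. Then $|Q|\le1$, and
$\E|Q(u)-Q(u')|^2\le C|u-u'|$ by (\ref{gj}) and $\beta_j\le1$. Freeze $Q$ on each
period of the carrier, and put
\[
w(u)=a_j\re\big[e(\nu_ju)\,Q(\lfloor\nu_ju\rfloor/\nu_j)\big].
\]
Since $\sum_{i>j}|h_i|\le2a_{j+1}$,
\begin{equation}\label{rem}
\E\int_s^t|h_{\ge j}(X(u))-w(u)|^2du\le C\big(a_j^2T_j/\nu_j+a_{j+1}^2T_j\big).
\end{equation}
We have $|w|\le a_j$, and $w$ has integral zero over each period
$[k/\nu_j,(k+1)/\nu_j]$. So its integral over any interval is at most
$2a_j/\nu_j$ in modulus. A direct bound and an integration by parts give, for
every interval $I$,
\[
\Big|\int_Iw\,\phi_{I,l}\Big|\le a_j|I|^{1/2}\qquad\text{and}\qquad
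\Big|\int_Iw\,\phi_{I,l}\Big|\le C_m\frac{a_j}{\nu_j}|I|^{-1/2}.
\]
Multiplying these, we find $\|\Pi_Iw\|^2_{L^2(I)}\le C_ma_j^2/\nu_j$, pathwise
and whatever $I$ is. Now combine this with (\ref{KL}) and (\ref{rem}). Using
$a_j^2T_j=A_j''$, (\ref{par1}) and (\ref{par2}), we obtain
\[
\mathcal H\le C_m\eps^{-2}\big(nA_j''/\nu_j+a_{j+1}^2T_j\big)\le C_m\eps^{-2}2^{-j}.
\]
Apply Pinsker's inequality to $\varphi_J(X(t))V(\mathsf D)$, and take the
supremum over Borel functions with $|V|\le1$. Since $\tilde{\mathsf D}$ is
$\F_t^{\tilde Y}$-measurable, this gives
\begin{equation}\label{step1}
\E\big|\E[\varphi_J(X(t))|\G_t]\big|
\le\E\big|\E[\varphi_J(X(t))|\F^{\tilde Y}_t]\big|+\sqrt{2\mathcal H}.
\end{equation}

\medskip\noindent{\bf Step 2: the filter based on $\tilde Y$ forgets.}
The first term on the right of (\ref{step1}) can only increase if we condition
also on $X(0)$, on the whole path of $B_2$, and on $B_1$ and $W$ up to time $s$.
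Given these, $B'=B_1(s+\cdot)-B_1(s)$ and $W(s+\cdot)-W(s)$ are independent
Brownian motions. Moreover,
\[
\eps^{-1}h_{<j}(X(s+u))=g(u,B'(u))
\]
for a known continuous function $g$. It is $L_{j-1}$-periodic in its second
argument, because $L_i$ divides $L_{j-1}$ for $i<j$, and $|g|\le1/\eps\le j$.

Up to a known factor of modulus one, $\varphi_J(X(t))$ equals
$e(\theta B'(T_j))$ with $\theta=\sum_{i\ge J}1/L_i$. Modulo $1$, the number
$\theta L_{j-1}$ equals $\sum_{i\ge j}L_{j-1}/L_i$, which lies in $[1/L_j,1/2]$.
By Lemma \ref{l:slip} and (\ref{Aj}), the first term on the right of
(\ref{step1}) is at most
\[
\exp\big(-\exp(-4L_{j-1}^2-j^2)\,T_j/L_j^2\big)\le\exp(-j).
\]
This completes the proof. \hfill$\Box$

\subsection{Auxiliary lemmas}

\begin{lemma}\label{l:osc}
If $|\nu|\ge1$, $\theta\in\R^2$ and $S\ge1$, then
$\big\|\int_0^Se(\nu u+\theta\cdot B(u))\,du\big\|_{L^2}\le2\sqrt S$.
\end{lemma}

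\begin{proof}
Let $U(u)$ be the integrand and $z=2\pi i\nu-2\pi^2|\theta|^2$. It\^o's formula
gives
\[
z\int_0^SU(u)\,du=U(S)-1-2\pi i\int_0^SU(u)\,\theta\cdot dB(u).
\]
The right side has $L^2$ norm at most $2+2\pi|\theta|\sqrt S$, and
$|z|\ge2\pi\max(1,|\theta|)$.
\end{proof}

The next lemma says that a bounded periodic sensor loses count of the periods at
a positive rate.

\begin{lemma}\label{l:slip}
Let $L\ge1$, and let $g(u,b)$ be continuous, $L$-periodic in $b$, and bounded by
$H$. Let $B$ and $W$ be independent real Brownian motions, and
$Y(t)=\int_0^tg(u,B(u))\,du+W(t)$. For $\theta\in\R$ and every integer $T\ge1$,
\[
\E\big|\E[e(\theta B(T))|\F_T^Y]\big|
\le\exp\big(-\exp(-4L^2-H^2)\operatorname{dist}(\theta L,\Z)^2\,T\big).
\]
\end{lemma}

\begin{proof}
Write $B(k)=r_k+L(w_1+\cdots+w_k)$ with $r_k\in[0,L)$ and $w_k\in\Z$. Let $y_k$
be the path of increments of $Y$ on $[k-1,k]$. By periodicity and the Markov
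property, the law of $(w_k,r_k,y_k)$ given the past depends only on $r_{k-1}$.
With respect to the product of counting measure, Lebesgue measure and Wiener
measure $\mathsf W$, it has density
\[
p_w(r,y)=\frac1{\sqrt{2\pi}}\exp\big(-\tfrac12(r+wL-r_{k-1})^2\big)\,\ell_w(r,y).
\]
Here $\ell_w$ is the average of the Girsanov density
$\exp(\int g\,dy-\frac12\int g^2du)$ over the Brownian bridge from $r_{k-1}$ to
$r+wL$. We suppress the dependence on $k$ and $r_{k-1}$.

Conditioning also on $r_1,\ldots,r_T$ can only increase the left side of the
claim. The joint density is the product of the densities above. Integrating in
the order $k=T,\ldots,1$, we bound the left side by
\begin{equation}\label{prodbd}
\prod_{k=1}^T\sup_{r_{k-1}}\int\Big|\sum_{w\in\Z}p_w\,e(\theta Lw)\Big|\,dr\,d\mathsf W .
\end{equation}
We have
\[
|p_0+p_1e(\theta L)|\le p_0+p_1-2\sin^2(\pi\theta L)\frac{p_0p_1}{p_0+p_1},
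\]
and $\sum_w\int p_w=1$. By the Cauchy--Schwarz inequality, each integral in
(\ref{prodbd}) is therefore at most
\[
1-8\operatorname{dist}(\theta L,\Z)^2\Big(\int\sqrt{p_0p_1}\,dr\,d\mathsf W\Big)^2 .
\]
Jensen's inequality gives $\int\log\ell_w\,d\mathsf W\ge-H^2/2$, and then
$\int\sqrt{\ell_0\ell_1}\,d\mathsf W\ge\exp(-H^2/2)$. As $|r+wL-r_{k-1}|\le2L$
for $w=0,1$, we get
\[
\int\sqrt{p_0p_1}\,dr\,d\mathsf W\ge\frac L{\sqrt{2\pi}}\exp(-2L^2-H^2/2).
\]
Since $8L^2/(2\pi)\ge1$, the claim follows.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{l:tower}}

We use a slow rotation that lingers for an arbitrarily long time between $2^j$
fixed rays but crosses these rays at a speed that stays bounded below.

Put $M=2^j$. Use polar coordinates $(\varrho,\vartheta)$, $\vartheta\in\T$, about
the center of $D$. Fix a smooth cutoff $\sigma(\varrho)\in[0,1]$ that vanishes
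near the center, near the boundary of $D$ and outside $D$, and equals $1$ on an
open annulus $\mathcal A$. For $\tau\in(0,1]$, let $G$ be the time one map of the
vector field
\[
\kappa\,\sigma(\varrho)\big(\cos^2(\pi M\vartheta)+\tau\big)\,\partial_\vartheta .
\]
Fix $\kappa\in(0,1/M]$ so small that $\hat F=G\circ F$ satisfies (i) for all
$\tau\in(0,1]$.

In $\mathcal A$, the time taken to move from the ray $\vartheta=k/M$ to the ray
$\vartheta=(k+1)/M$ is $(M\kappa\sqrt{\tau(1+\tau)})^{-1}$. For every integer
$N\ge N_0=\lceil1/(M\kappa)\rceil$, we can choose $\tau$ so that this time equals
$N$. Then $G^{MN}$ is the identity on $\mathcal A$.

Let $v\in\mathcal A$ be a point reached from the ray $\vartheta=0$ in time $1/2$.
The points $G^lv$, $0\le l<MN$, are distinct. The point $G^lv$ lies between the
rays $k/M$ and $(k+1)/M$, where $k=\lfloor l/N\rfloor$, and its travel time to
either ray is at least $1/2$. The angular speed is at least $\kappa/2$ within
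angle $1/(4M)$ of a ray. Hence $G^lv$ is at angular distance at least $\kappa/4$
from both rays, whatever $N$ is.

Choose a smooth $u:\T\to\mathbb C$ equal to $e(k/M)$ on
$[k/M+\kappa/8,(k+1)/M-\kappa/8]$ for each $k$, and put
\[
f_0=\sigma(\varrho)u(\vartheta),\qquad f=\sum_{i=0}^{L-1}f_0\circ F^{-i}.
\]
The terms of this sum are supported in the disjoint sets $D^i$, and $f$ does not
depend on $N$.

Since $G$ is supported in $D$, we have $\hat F^{\,i+lL}=F^i\circ G^l$ on $D$ for
$0\le i<L$ and $l\ge0$. Let $\hat D\subset\mathcal A$ be a small closed disc
about $v$, and $\hat L=MNL$. If $\hat D$ is small enough, then
$(\hat F,\hat D,\hat L)$ is a tower, (ii) holds, and $f=e(\lfloor l/N\rfloor/M)$
on $\hat D^{i+lL}=F^iG^l(\hat D)$. Finally,
$\lfloor l/N\rfloor=\lfloor M(i+lL)/\hat L\rfloor$, which gives (iii).
\hfill$\Box$

\end{document}
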